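\documentclass[fleqn,a4paper,12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\gp}[1]{\langle #1\rangle}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\rr}{\overline{\mathrm{rk}}\,}

\begin{document}

\begin{center}
\Large\textbf{Exceptional intersections of Magnus subgroups and infinite cyclically presented groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $w=w(x_0,\ldots,x_k)$, with $k\geq1$, be a cyclically reduced word in which $x_0$ and $x_k$ both occur. Write $\theta$ for the shift $x_i\mapsto x_{i+1}$ and put
\[
G_\infty(w)=\langle x_i\ (i\in\Z)\mid \theta^i(w)\ (i\in\Z)\rangle .
\]
Reading the subscripts modulo $n$ gives the \textit{cyclically presented group} $G_n(w)$. By the Freiheitssatz the \textit{Magnus subgroups} $A_i=\gp{x_i,\ldots,x_{i+k-1}}$ of $G_\infty(w)$ are free of rank $k$. Collins \cite{C} showed that $A_0\cap A_1$ is either $B=\gp{x_1,\ldots,x_{k-1}}$ or of the form $B\ast\Z$. In the second case the intersection is called \textit{exceptional}.

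A basic problem is to say when $G_n(w)$ is trivial or finite. Higman's word $x_0^{-1}x_1x_0x_1^{-2}$ gives the trivial group for $n\leq3$ and an infinite group for $n\geq4$ \cite{Hi}, and further cyclic presentations of the trivial group were found in \cite{EHT,HR}. Edjvet and Howie \cite{EH} proved that $G_n(w)$ is infinite for $n\geq4k$ if $A_0\cap\cdots\cap A_k=1$, and so whenever $A_0\cap A_1$ is not exceptional. Their method does not reach the words for which all the finite intersections $A_0\cap\cdots\cap A_m$ are non-trivial. Among these is every word in which $x_0$ occurs only once; one such family is treated in \cite{EHa}.

The problem can also be approached by Dehn filling, since $G_n(w)\rtimes\Z_n$ is obtained from the one-relator group $G_\infty(w)\rtimes\gp t$ by killing $t^n$. This succeeds when the one-relator group is hyperbolic \cite{Ol}, which according to a recent preprint \cite{OA} is the case unless it has a Baumslag--Solitar subgroup. For free-by-cyclic groups one can use \cite{DGO,KP}. The results of this paper make neither assumption.

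To state them, let $f(t)=\sum e_it^i$, where $e_i$ is the exponent sum of $x_i$ in $w$. A \textit{periodic point} is a non-trivial element of $G_\infty(w)$ fixed by a positive power of $\theta$. By normal forms, every periodic point lies in the $\theta$-invariant subgroup
\[
J=\bigcap_{i\in\Z}A_i .
\]
So the absence of periodic points is a much weaker condition than that of \cite{EH}.

\textbf{Theorem 1.1} \quad \textit{If there are no periodic points then $|G_n(w)|\to\infty$ as $n\to\infty$. If in addition no root of $f$ has a power in $\Q\setminus\{0,\pm1\}$, then $G_n(w)$ is infinite for all sufficiently large $n$.}

The second assertion fails if either hypothesis is dropped (see Section 6). The next theorem allows periodic points.

\textbf{Theorem 1.2} \quad \textit{Either there is a $d\geq1$ such that $G_n(w)$ is infinite whenever $d$ divides $n$, or $f=t^j(p-qt)$ for coprime non-zero integers $p,q$ with $|p|\neq|q|$.}

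In the second case the abelianisation of $G_n(w)$ has order $|p^n-q^n|$. The words $x_i^e$ are easily dealt with, and we obtain a statement with no hypothesis on the word.

\textbf{Corollary 1.3} \quad \textit{A cyclically reduced word defines the trivial cyclically presented group for every $n$ if and only if it is a single letter $x_i^{\pm1}$. For any other word there is no finite bound on the orders of these groups.}

The difficult case of Theorem 1.2 is $f=\pm t^j$. Then every $G_n(w)$ is perfect and, as with Higman's word, there may be no non-trivial finite quotients at all.

Both theorems come from an embedding theorem which reduces the problem to the action of $\theta$ on the free group $J$. Let $N_n$ be the normal closure in $J$ of $\{g^{-1}\theta^n(g):g\in J\}$. This subgroup clearly dies in $G_n(w)$. Call a subset of a group \textit{thin} if it is contained in a product of finitely many cyclic subgroups.

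\textbf{Theorem 1.4} \quad \textit{Suppose that $k\geq2$, that $J\neq A_0$, that the coefficients of $f$ have greatest common divisor $1$, and that no root of $f$ has a power in $\Q\setminus\{0,\pm1\}$. Then $J$ is finitely generated, and there are a free subgroup $W\leq A_0$ of rank two, a thin subset $\Omega$ of $J$ not containing $1$, and an integer $n_0$, such that $W$ embeds in $G_n(w)$ whenever $n\geq n_0$ and $N_n\cap\Omega=\emptyset$. If $f=\pm t^j$ then $\Omega$ can be taken finite.}

In Section 2 we use Howie's description of exceptional intersections \cite{Ho} to divide the words into two types. For one type the intersections $A_0\cap\cdots\cap A_m$ stabilise, and in Section 3 we apply the argument of \cite{Hi,EH} modulo $N_n$.

The other type is treated in Section 4. We show that any element outside $J$ which lies in many consecutive $A_i$ has a subword that grows exponentially when it is rewritten in one of the two directions. In a planar surface with $m$ boundary curves labelled $t^{\pm n}$ this produces growth of order $mn$, whereas the Euler characteristic allows losses only of order $m$. Here we rely on Linton's rank estimate for Magnus intersections \cite{L} and on Mutanguha's expanding immersions \cite{Mu}. The device of measuring only those subwords that are too long to be cancelled comes from train track theory \cite{BFH1}.

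Theorems 1.1 and 1.2 are deduced in Section 5. Section 6 contains examples and the questions that we have not settled.

\section{Exceptional intersections}

Throughout Sections 2--4 we assume the hypotheses of Theorem 1.4 and write $N=N_n$. If $A_0\cap A_1=B$ then $J=1$ and $A_0$ embeds in $G_n(w)$ for $n\geq4k$ \cite{EH}. So we assume that the intersection is exceptional.

For a finitely generated subgroup $I$ of a free group with a given basis, $\Theta(I)$ denotes its Stallings graph, and the \textit{core} is the union of the cyclically reduced closed paths. Components of a fibre product of such graphs describe intersections of conjugates \cite{St2}.

We use the following elementary properties of thin sets in free groups. They are preserved by taking finite unions, products and subwords, and the part of a thin set lying in a finitely generated subgroup is thin in that subgroup. The labels of the reduced paths in a finite connected graph with at most one cycle form a thin set. A \textit{period} of a thin set is a cyclically reduced word, arbitrarily high powers of which occur as subwords of its elements. Up to powers there are finitely many periods, and if there are none then the set is finite.

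\textbf{Lemma 2.1} \quad \textit{The group $H=\langle x_0,\ldots,x_k\mid w\rangle$ has a quotient $A_0\ast_{E_0}M\ast_{E_1}A_1$ in which $A_0\cap A_1$ is the same as in $H$, and which is of one of two types.}
\begin{enumerate}
\item[I.] \textit{$M=B\ast\gp s$, $E_0=B\ast\gp\alpha$ and $E_1=B\ast\gp\beta$, where $\alpha\in A_0\setminus B$ and $\beta\in A_1\setminus B$ are identified with powers of $s$. This quotient has the same abelianisation as $H$.}
\item[II.] \textit{$M=(B\ast_{\gp z}Z)\ast\gp{u_1}$, $E_0=B\ast\gp{u_1}$ and $E_1=B\ast\gp{u_2}$, where $\gp z$ is maximal cyclic in $B$, the group $Z$ is virtually cyclic, and $u_1u_2\in Z$. Moreover $A_0\cap A_1=B\ast\gp a$, where $a=u_1^{-1}z^pu_1=u_2z^pu_2^{-1}$ and $p\neq0$.}
\end{enumerate}

\textit{Proof}. By \cite{Ho}, as stated in \cite[Proposition 4.1]{EH}, $w$ is conjugate either to a word $R(\alpha,\beta)$ with $\alpha\in A_0$, $\beta\in A_1$, or to a word $R(z,s)$ with $z\in B$, $s=u_1u_2$, $u_1\in A_0$, $u_2\in A_1$. Let $G_R$ be the two-generator group with relator $R$. As the coefficients of $f$ are coprime, the abelianisation of $G_R$ is infinite cyclic. Let $\pi\colon G_R\to\Z$ be the quotient map.

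Suppose that $G_R$ is non-cyclic with non-trivial centre. Pietrowski \cite{P} shows that
\begin{equation}
G_R=\langle c_1,\ldots,c_{m+1}\mid c_i^{p_i}=c_{i+1}^{q_i}\ (1\leq i\leq m)\rangle ,
\end{equation}
with $p_i,q_i\geq2$ and $(p_i,q_j)=1$ for $i>j$. Since the abelianisation is cyclic, also $(p_i,q_j)=1$ for $i\leq j$.

If $w$ has the first form, then $H=A_0\ast_{E_0}(B\ast G_R)\ast_{E_1}A_1$ and $A_0\cap A_1=B\ast(\gp\alpha\cap\gp\beta)$. So $\gp\alpha\cap\gp\beta$ is a non-trivial central subgroup of $G_R$. To obtain type I it suffices to show that $\pi$ is injective on $\gp\alpha\cup\gp\beta$, and for this we may assume (2.1). Both $\alpha$ and $\beta$ are conjugate into vertex groups. Killing all generators except $c_1$, or all except $c_{m+1}$, leaves a non-trivial group. Hence one of $\alpha,\beta$ is conjugate into $\gp{c_1}$ and the other into $\gp{c_{m+1}}$. By coprimality, powers of $c_1$ and $c_{m+1}$ with the same image under $\pi$ are equal and central, as required.

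Now suppose that $w$ has the second form but not the first. Then $z\neq1$, and we may take $z$ not to be a proper power. Also $s\notin\gp z$ in $G_R$, since otherwise $R$ is conjugate to some $(sz^i)^{\pm1}$. The group $H$ splits as in II, with $G_R$ in place of $Z$. Normal forms in the free product $M$ give
\[
A_0\cap A_1=B\ast u_1^{-1}\big(\gp z\cap s\gp zs^{-1}\big)u_1 .
\]
Let $z^p=sz^qs^{-1}$ generate the inner intersection. If $\pi(z)=0$, then $R$ is a word in the elements $s^{-i}zs^i$, and by the Freiheitssatz it involves at most two consecutive ones. Then $w$ is conjugate to a word in $u_1^{-1}zu_1$ and $u_2zu_2^{-1}$, which is the first form. So $\pi(z)\neq0$, $p=q$, and $z^p$ is central. By (2.1), $G_R/\gp{z^p}$ is virtually free. Choose a finite quotient $\Phi$ of this group into which the image of $\gp z\cup s\gp zs^{-1}\cup\{s\}$ injects, and let $Z$ be the image of $G_R$ in $\Z\times\Phi$. $\Box$

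Put $V_{2i}=A_i$, $V_{2i+1}=\theta^i(M)$ and $E_{i+2}=\theta(E_i)$. The stem product of the $V_i$ along the $E_i=V_i\cap V_{i+1}$ is a quotient of $G_\infty(w)$ with the same subgroup $J$. Let $\Gamma$ be its semidirect product with $\gp t$, where $tgt^{-1}=\theta(g)$. There is a natural map $G_n(w)\to\Gamma/\ncl{t^n}$.

Let $T$ be the Bass--Serre tree of the stem product. Its edges are directed \textit{upward}, in the direction of increasing index, and $\Gamma$ acts on $T$ preserving this direction. A path is \textit{monotone} if it goes only upward or only downward. The stabiliser of a path will always mean its pointwise stabiliser. The axis $\gamma$ of $t$ is a monotone line with stabiliser $J$, and its segments have stabilisers
\[
I_{[i,j]}=V_i\cap\cdots\cap V_j .
\]
A non-trivial element \textit{branches} at a vertex if it fixes two upward edges, or two downward edges, at that vertex.

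Call an inclusion $E\leq V$ of free groups of rank $k$ \textit{elementary} if $V=F\ast\gp y$ and $E=F\ast\gp a$. We can take $a$ to begin and end with $y^{\pm1}$. In type I all the inclusions of edge groups are elementary. In type II so are the inclusions of $E_0$ and of $A_0\cap A_1$ in $A_0$, and their mirror images. Put $\rr I=\max\{0,\mathrm{rk}\,I-1\}$. Rosenmann's theorem \cite{R}, in the strong form given in \cite[Section 2]{L}, says that if $E\leq V$ is elementary and $I\leq V$ is finitely generated then
\begin{equation}
\sum_{IhE}\rr(I\cap hEh^{-1})\leq\rr I .
\end{equation}

So all the groups $A_0\cap A_m$ have rank at most $k$. If a subgroup is the intersection of a descending chain, then each finite part of its Schreier graph embeds in the Schreier graphs of almost all terms of the chain. Hence $J$ has rank at most $k$. Since $J\neq A_0$ and $k\geq2$, it has infinite index in $A_0$.

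Given finitely many finitely generated subgroups of infinite index in $A_0$, there is a subgroup of rank two meeting all their conjugates trivially. Indeed, choose one in which every non-trivial cyclic word contains a fixed word that cannot be read in any of their graphs.

The ordering argument in the next proof is of the kind used in \cite{LW}.

\textbf{Lemma 2.2} \quad \textit{Let $E=F\ast\gp a\leq V$ be elementary, let $h\in V\setminus E$, and let $1\neq g\in E\cap hEh^{-1}$. Then either $a$ has non-zero exponent sum in $g$, or $g$ and $a$ are conjugate in $V$ to powers of one cyclically reduced word $c\in F$.}

\textit{Proof}. Consider the Schreier graph of the maximal cyclic subgroup of $V$ containing $g$, and let $O$ be its unique cycle. On the same vertices form the Schreier graph of the action of $E$. The elements $g$ and $h^{-1}gh$ determine one or two embedded cycles in this second graph. Since $h\notin E$, these wind at least twice round $O$ in total.

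Suppose that $O$ has no $y$-edge. Then each of the cycles is labelled by a word in $F$ or by a power of $a$. The only cycle of the first kind is $O$ itself, so the second kind occurs, and the second alternative holds.

Now suppose that $O$ has a $y$-edge. Each $a$-edge of our cycles is a path in the first graph. The vertices have a $V$-invariant total order \cite{ADS}; order edges and paths by their initial vertices. The highest $y$-edge of the highest $a$-path lies on none of the other $a$-paths, and similarly for the lowest. If both of these edges lie in $O$, then each is crossed at least twice by its own path, so both paths contain all of $O$. The two paths therefore coincide. Thus there is just one $a$-edge, and the first alternative holds.

If one of the two edges lies outside $O$, then it cancels against an adjacent $a$-path, which must be the same path. So this path is closed, and $a$ has reduced form $uc^eu^{-1}$, where $u\neq1$ and $c$ is the label of $O$. A word $uc^iu^{-1}$ with $i\neq0$ cannot occur in a power of $c$, since the letters on either side of $c^i$ would not be mutually inverse. So all our cycles are labelled by powers of $a$, and again the first alternative holds. $\Box$

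In type I the Mayer--Vietoris map $\bigoplus H_1(E_i;\Q)\to\bigoplus H_1(V_i;\Q)$ is given by a square matrix over $\Q[t^{\pm1}]$ with cokernel $\Q[t^{\pm1}]/(f)$. Its determinant is therefore $f$, up to a unit. Call a sequence $\delta\in\prod H_1(E_i;\Q)$ \textit{compatible} if $\delta_{i-1}$ and $\delta_i$ have the same image in $H_1(V_i;\Q)$ for all $i$. Multiplying by the adjugate matrix gives
\begin{equation}
f(\theta)\delta=0\quad\text{for every compatible sequence }\delta .
\end{equation}

\textbf{Lemma 2.3} \quad \textit{In type II, and in type I with $f=\pm t^j$, no non-trivial element of $J$ fixes an edge outside $\gamma$. In type II, no non-trivial power of $z$ is conjugate in $A_0$ into $A_0\cap A_k$ or into $A_{-k}\cap A_0$.}

\textit{Proof}. An element $g\neq1$ of $J$ which fixes an edge outside $\gamma$ branches at a vertex of $\gamma$. By symmetry we may assume that it does so at $V_0$ or $V_1$, on the side of $E_0$. Write $Q=B\ast\gp a$ for $E_0$ in type I, and for $A_0\cap A_1$ in type II. We claim that $a$ is conjugate into $B$, and that $g$ is conjugate in $A_0$ to a power $c^e$ of a cyclically reduced subword $c\in B$ of $a$.

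In type I, (2.3) shows that $g$ is trivial in every $H_1(E_i;\Q)$. By Lemma 2.2 the vertex is $V_0$ and the claim holds. In type II, $u_1$ has exponent sum zero in $g$, so Lemma 2.2 gives the claim if the vertex is $V_0$. At $V_1=M$, normal forms show that an element of $E_0\cap hE_0h^{-1}$ with $h\notin E_0$ is conjugate in $E_0$ to a power of $z$. This proves the claim.

Let $x_j$ be the letter of least index in $c$, so that $1\leq j<k$. Suppose that $0\leq i<j$ and that $g$ is conjugate to $c^e$ in $A_i$. As $c$ omits $x_i$, the element $g$ is conjugate in $\theta^i(Q)$ either into $\theta^i(B)$ or to a power of $\theta^i(a)$. The latter is impossible in type I, and in type II $a$ is conjugate to $z^p$ in both $A_0$ and $A_1$. In all cases $g$ is conjugate to $c^e$ in $A_{i+1}$.

By induction, $c^e$ labels a cycle in the graph of $\theta^j(Q)\leq A_j$. Since $c$ involves $x_j$, this cycle runs over the whole of the path labelled $\theta^j(a)$. So $\theta^j(c)^{\pm1}$ occurs in a power of $c$. This is impossible, as one sees from the letter of greatest index.

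In type II this contradiction used only that $g\in A_0\cap A_k$. The same argument and its mirror image prove the last assertion. $\Box$

\section{Proof of Theorem 1.4 for words of type II}

\textbf{Lemma 3.1} \quad \textit{In type II, $A_0\cap A_m=J$ for all large $m$.}

\textit{Proof}. Multiplying $u=u_1$ by elements of $B$, and conjugating $z$ accordingly, we may assume that $u$ begins and ends with $x_0^{\pm1}$. Let $I=A_{-m}\cap A_0$ and $I'=I\cap A_1$. By (2.2) these have the same rank when $m$ is large. We show that $I=I'$. Together with its mirror image this proves the lemma.

Let $\Theta'$ be the graph of $I'$ with respect to the basis $x_1,\ldots,x_{k-1},u$ of $E_0$. Since $I'\leq B\ast\gp{u^{-1}z^pu}$, deleting the $u$-edges leaves an \textit{outer} part, which contains their terminal vertices, and \textit{inner} components, which contain their initial vertices. Two initial vertices in the same inner component are joined by a power of $z$. By Lemma 2.3 the inner components are trees.

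The image of $\Theta'$ in the Schreier graph of $I\cap E_0\leq E_0$, or of $I\leq A_0$, carries a free factor containing $I'$. By (2.2) this factor has rank at least that of $I'$. So in both cases the image carries the whole group and has the same Euler characteristic as $\Theta'$.

In the first case the outer part and the $u$-edges are embedded. An identification involving an inner tree would lower the Euler characteristic. Hence $\Theta'$ is embedded, and $I\cap E_0=I'$.

It follows that in the second case the subgraph $\Theta_B$ of vertices and $B$-edges of $\Theta'$ is embedded. If there are $r$ $u$-edges, the corresponding paths begin and end in $2r$ distinct directions out of $\Theta_B$. By equality of Euler characteristics, the rest of the image consists of $r$ disjoint arcs joining these directions in pairs. A non-empty reduced word and its inverse cannot both be prefixes, or both be suffixes, of $u$. So each arc runs from an initial direction to a terminal one, and its label is both a prefix and a suffix of $u$. If all the labels are $u$ then $I=I'$.

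Otherwise take an arc with shortest label $\sigma$. The $u$-path which ends with this arc reaches it through an inner component, and enters that component backwards along another arc, with label $\sigma'$ say. So $u$ ends with $\sigma'^{-1}z^i\sigma$ for some $i\neq0$. If $\sigma'$ were longer than $\sigma$, then the suffix $\sigma'$ of $u$ would overlap $\sigma'^{-1}$ in a non-empty word equal to its own inverse. Hence $\sigma'=\sigma$. Repeating the argument with the new arc shows that all powers of $z^{-i}$ can be read in a finite tree, a contradiction. $\Box$

\textbf{Proof of Theorem 1.4 in type II} \quad Fix $m$ as in Lemma 3.1, and choose $W\leq A_0$ of rank two meeting all conjugates of $J$ trivially. The groups $V_l$ are hyperbolic and their edge groups are quasiconvex; for $M$ this is because $\gp z$ is malnormal in $B$. By Lemma 2.3, $J$ is malnormal in $V_l$, so $V_l$ is hyperbolic relative to $J$. Also by Lemma 2.3, if $i\leq l\leq j$ and $h\in V_l$, then $I_{[i,j]}\cap hJh^{-1}=1$ unless $h\in I_{[i,j]}$. Thus $W$ and the $I_{[i,j]}$ are full quasiconvex subgroups.

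Given finitely many such subgroups $I$, the following hold provided that $N$ avoids a certain finite subset $\Omega$ of $J\setminus\{1\}$. The image of $I$ in $\bar V_l=V_l/\ncl N$ is the quotient of $I$ by the conjugates of $N$ that it contains \cite[Proposition 4.4]{AGM}. The images of two of the subgroups intersect in the image of their intersection \cite[Theorem 6.5]{GM}.

Apply this to $W$ and to the $I_{[i,j]}$ with $j-i\leq2m$. Then the $\bar V_l$ form a stem product, $W$ embeds in $\bar A_0$, and $\bar A_i\cap\bar A_{i+m}=\bar J=J/N$. Let $K_{[i,j]}$ be the part of this stem product between $\bar A_i$ and $\bar A_j$. If $j-i\geq2m$, then normal forms for the splitting over $\bar A_{i+m}$ show that $\gp{\bar A_i,\bar A_j}=\bar A_i\ast_{\bar J}\bar A_j$.

For $n\geq4m$ we can therefore amalgamate $K_{[0,2m]}$ with $K_{[2m,n]}$ along these subgroups, using the identity on $\bar A_{2m}$ and $\theta^n$ on $\bar A_0$. The two maps agree on $\bar J$ by the definition of $N$. The resulting group receives a homomorphism from $G_n(w)$ which is injective on $W$. $\Box$

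\section{Proof of Theorem 1.4 for words of type I}

Now all vertex groups are free and (2.2) applies at every vertex. Taking $I=E$ in (2.2) gives a fact that we use repeatedly:
\begin{equation}
\text{a non-cyclic group fixes at most one edge on each side of a vertex.}
\end{equation}
Thus the off-diagonal components of $\Theta(E)\times\Theta(E)$ have at most one cycle. Call the label of a reduced path in one of them an \textit{overlap}. The overlaps form a thin set. Up to conjugacy and powers, its periods are the elements that branch at the vertex in question.

\textbf{Lemma 4.1} \quad \textit{There is an $e_0\geq1$ with the following property. If $g$ fixes a vertex $v$ and a non-trivial power of $g$ fixes a finite monotone path starting at $v$, then $g^{e_0}$ fixes that path.}

\textit{Proof}. Let $h$ be the given power. For each vertex or edge $x$ of the path, let $\gp{c_x}$ be the centraliser of $h$ in the free group $\Gamma_x$, and write $h=c_x^{n_x}$ with $n_x>0$. Call an incident pair $(x,e)$ on the path \textit{bad} if $n_x\neq n_e$. Then $c_e$ branches at $x$, so the triples $(x,e,c_e)$ arising from bad pairs lie in finitely many $\Gamma$-orbits.

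For a bad pair, $c_e$ is a proper power in $\Gamma_x$ but not in $\Gamma_e$. By the theorem of Baumslag and Steinberg \cite{BS}, either $c_e$ is primitive in $\Gamma_e$ or $\gp{\Gamma_e,c_x}$ has rank less than $k$. This group properly contains a free factor of $\Gamma_x$ of rank $k-1$. So $c_e$ is primitive.

Suppose that $\tau\in\Gamma$ takes one such triple on the path to another, with edges $e$ and $e'$. The $\gp\tau$-translates of the path between them form a monotone line, every edge of which is fixed by some power $h^l$. The classes $[h^l]/l$ form a compatible sequence $\delta$, which is non-zero since $c_e$ is primitive. Also $\theta^d\delta=(n_e/n_{e'})\delta$ for some $d\neq0$. By (2.3) and the hypothesis on $f$, we have $n_e=n_{e'}$.

So the numbers $n_x$ take boundedly many values, and the ratios $n_x/n_v$ lie in a finite set independent of $g$ and of the path. A common denominator for this set serves as $e_0$. $\Box$

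We next describe the upward rays with non-cyclic stabiliser. By (2.2) and induction, the sum of $\rr$ over the stabilisers of the orbits of upward paths of given length from a vertex is at most $k-1$. As for $J$, the stabiliser of a ray has rank at most $k$, and its core embeds in the core for any long initial segment. Rays in different orbits give disjoint images when the segments are long enough. Otherwise a single translate of one ray would agree with the other along arbitrarily long segments. Hence there are only finitely many $\Gamma$-orbits of upward rays with non-cyclic stabiliser.

Deleting the first edge defines a self-map of this finite set. Each cycle of this map is represented by a monotone line $(v_j)_{j\in\Z}$ together with an element $\tau\in\Gamma$ such that $\tau v_j=v_{j+d}$, where $d>0$. Let $L_j$ be the stabiliser of the upward ray from $v_j$. Then $L_j\leq L_{j+1}$, and $\phi(g)=\tau^{-1}g\tau$ is an injective endomorphism of $L_0$ with image $L_{-d}$. If $\phi$ is not surjective, we call the line and its translates \textit{tracks}.

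In that case Mutanguha \cite{Mu} provides a simplicial $L_0$-tree $Y$ with trivial edge stabilisers, and a $\phi$-equivariant immersion $Y\to Y$ under whose iterates every edge becomes arbitrarily long. Moreover some power of $\phi$ carries each vertex stabiliser into a system of free factors which $\phi$ permutes up to conjugacy. Replacing $\tau$ by a power, we may assume that the immersion at least doubles distances.

Choose $\lambda>1$ with $\lambda^d\leq2$ for every track. For $-d<j\leq0$ let $Y_j$ be $Y$ with its metric multiplied by $\lambda^j$, and define the other $Y_j$ by translating by $\gp\tau$. Then $L_j$ acts on $Y_j$, and there are equivariant embeddings $Y_j\to Y_{j+1}$ which multiply distances by at least $\lambda$. In particular, for some $\epsilon>0$,
\begin{equation}
\text{loxodromic elements of $L_{j-i}$ translate $Y_j$ by at least $\epsilon\lambda^i$.}
\end{equation}

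Let $X_v$ denote the Cayley tree of $\Gamma_v$, so that $\Gamma$ permutes the trees $X_v$. Choose $L_j$-equivariant Lipschitz maps $\rho_j$ from the minimal subtree of $L_j$ in $X_{v_j}$ to $Y_j$, compatibly with $\tau$.

Up to conjugacy and powers, only finitely many elements $g$ of $\Gamma_{v_j}$ branch at $v_j$ or at a neighbouring vertex. If a power of such a $g$ lies in $L_{j-i}$, then so does $g^{e_0}$, which has bounded translation length. By (4.2) we may therefore fix $j_0$, greater than every $d$, such that
\begin{equation}
\text{no loxodromic element of $L_{j-j_0}$ branches at $v_j$ or at a neighbour of $v_j$.}
\end{equation}

An \textit{upward seed} is a segment $[p,q]$ of the minimal subtree of $L_{j-j_0}$ in $X_{v_j}$, for a specified track. Its \textit{size} is the distance between $\rho_j(p)$ and $\rho_j(q)$. Since all translates are allowed, we can speak of the seeds in a reduced word. \textit{Downward seeds} are defined symmetrically, and every statement below has a mirror image. The groups $L_{j-j_0}$ are proper subgroups of $\Gamma_{v_j}$ of rank at most $k$, so have infinite index. Choose $W\leq A_0$ of rank two meeting trivially all conjugates in $A_0$ of $J$ and of these groups, in both directions.

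\textbf{Lemma 4.2} \quad \textit{There is a constant $C_0$ with the following properties.}
\begin{enumerate}
\item[(a)] \textit{A seed has size at most $C_0$ if its label is an overlap, or can be read in $\Theta(J)$ or in $\Theta(W)$.}
\item[(b)] \textit{Let $g\in E_i$. Non-overlapping upward seeds of sizes $\mu_1,\mu_2,\ldots>C_0$ in the word for $g$ in $V_i$ give non-overlapping upward seeds of sizes at least $\lambda\mu_1-C_0,\lambda\mu_2-C_0,\ldots$ in its word in $V_{i+1}$. The same holds for cyclic words.}
\item[(c)] \textit{Let $J'\leq L_{j-j_0}$ be the stabiliser of a translate of $\gamma$ through $v_j$, and suppose that a seed $[p,q]$ meets the minimal subtree of $J'$ in a segment of length greater than $C_0$. Then $J'$ fixes a vertex $y$ of $Y_j$, some point of that segment maps to $y$, and $y\in[\rho_j(p),\rho_j(q)]$.}
\end{enumerate}

\textit{Proof}. (a) The seeds in question are paths in finitely many finite fibre products with the core of $L_{j-j_0}$. It suffices to show that the fundamental groups of the components contain no loxodromic element, for then they have bounded orbits. For $W$ these groups are trivial, and for overlaps we use (4.3).

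Suppose that a loxodromic $g\in L_{j-j_0}$ fixes a translate $\gamma'$ of $\gamma$ through $v_j$. By (4.3), applied at $v_j,v_{j+1},\ldots$, the line $\gamma'$ agrees with the track above $v_j$. As $\gamma'$ is periodic, all its upward rays have non-cyclic stabilisers. The ranks of the $L_i$ are monotone and periodic, so constant. By (2.2), $L_i$ therefore has only one orbit of downward edges at $v_i$ with non-cyclic stabiliser. It follows that $g$ is conjugate in $L_j$ into $L_{j-i}$ for every $i$. This contradicts (4.2).

(b) The track of each seed must leave along the given edge, since otherwise its label would be an overlap. The convex hulls of $E_i$ in the two adjacent Cayley trees are equivariantly quasi-isometric. By cocompactness, this quasi-isometry matches the minimal subtrees of $L_{j-j_0}$, and commutes with $\rho_j$, $\rho_{j+1}$ and $Y_j\to Y_{j+1}$, up to bounded error. It also preserves the order of points along a geodesic up to bounded error. Since $L_{j-j_0}\leq L_{j+1-j_0}$, trimming a bounded amount from each image gives the required seeds.

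(c) By the proof of (a), $J'$ fixes a vertex $y$. Edge stabilisers of $Y_j$ are trivial. Hence the preimage under $\rho_j$ of an open edge has bounded diameter, and so does the part of the subtree of $J'$ mapping into any one component of $Y_j\setminus\{y\}$. The segment therefore contains preimages of $y$ near both its ends. If $\rho_j(p)$ and $\rho_j(q)$ lay in the same component, the seed would cross the preimage of the first edge of that component at two distant points. $\Box$

\textbf{Proposition 4.3} \quad \textit{For every $\mu$ there is an $m$ such that the word in $V_0$ for each element of $I_{[-m,m]}\setminus J$ contains an upward or a downward seed of size greater than $\mu$.}

\textit{Proof}. Suppose that $g_m\in I_{[-m,m]}\setminus J$ is a counterexample for each $m$.

\textit{Step 1: a periodic ray.} The cosets $Jg_m$ leave every finite part of the Schreier graph of $J$. Multiply $g_m$ on the left by an element of $J$, so that its path leaves $\Theta(J)$ after a bounded number of steps, and pass to a limit. This gives an infinite reduced word $\xi$ whose seeds have bounded size, which lies in the boundary of every $I_{[i,j]}$ but not in that of $J$.

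There are only finitely many $J$-orbits of boundary points with the last two properties. Indeed, different orbits give diverging rays in the Schreier graph of $J$, and long initial parts of these embed together in $\Theta(I_{[-m,m]})$, which has rank at most $k$. As $\theta$ permutes the orbits, $\xi$ is fixed by some $\eta=gt^l$ with $g\in J$ and $l>0$.

Let $P_{[i,j]}$ be the smallest free factor of $I_{[i,j]}$ whose boundary contains $\xi$. Then $\xi$ crosses every edge of its core infinitely often. By (2.2), its rank does not increase when the interval is enlarged. By $\eta$-equivariance the rank is the same for all sufficiently long intervals. For such intervals
\[
P_{[i-1,j]}=P_{[i,j]}\cap E_{i-1}\quad\text{and}\quad P_{[i,j+1]}=P_{[i,j]}\cap E_j ,
\]
since in each case the left side is a free factor of the right side of the same rank. These groups do not stabilise, because $\xi\notin\partial J$. If $P_{[i-1,j]}=P_{[i,j]}$ then the same holds for all larger $j$, and symmetrically. Using $\eta$, and reversing the direction if necessary, we may assume that
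\begin{equation}
\text{for infinitely many $j$, $\ P_{[-j-1,m]}\neq P_{[-j,m]}$ for all large $m$.}
\end{equation}

\textit{Step 2: long arcs are covered once.} Let $\Theta$ and $\Theta'$ be the cores of $P=P_{[-j,m]}$ and $P_{[-j-1,m]}$ with respect to the basis of $V_{-j}$, and put $E=E_{-j-1}$. Then $\Theta'$ lies in the fibre product $\Theta\times\Theta(E)$, it maps onto $\Theta$, and $\chi(\Theta')=\chi(\Theta)$. By an \textit{arc} of a core we mean a maximal path whose interior vertices have valency two, or the whole core if it is a circle. We claim that the arcs of $\Theta$ which are covered more than once have bounded length.

The label of such an arc is an overlap. If it is long, it contains a high power of one of finitely many words $c$, and both lifts of this power run round cycles labelled $c$ in $\Theta(E)$. Extend this periodic path as far as possible in $\Theta$. It cannot close up, by Lemma 4.1 and the fact that $P$ is a free factor of $I_{[-j,m]}$.

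Join its end to its beginning by a long new path, completing a cycle labelled by a power of $c$. This increases the rank of $P$ by one. In the fibre product both lifts now extend to cycles, so the component containing $\Theta'$ gains two independent cycles. This contradicts (2.2), and the claim follows.

\textit{Step 3: the bounded part.} Pass to a subsequence of values of $m$ so that, for every $j$ and every basis of a vertex group $V_{-j},\ldots,V_0$, the core of $P_{[-j,m]}$ has eventually constant shape, and each arc either has eventually constant label or has length tending to infinity. Call the union of the vertices and the constant arcs the \textit{bounded part}. Its components other than trees carry at most $k$ conjugacy classes of subgroups. These do not depend on the basis, since a change of basis distorts lengths by a bounded factor. We may also assume that the maps between bounded parts induced by $\Theta'\to\Theta$ are eventually constant.

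Let $K$ be a component of the bounded part of $\Theta$, with preimage $K'$ in $\Theta'$. Then $\chi(K')\geq\chi(K)$. This is clear if $K$ is a tree, and follows from (2.2) otherwise. By Step 2 the map is bijective outside the bounded part, so equality holds for every $K$. Thus trees lift homeomorphically, and over any other $K$ there is a component with a cycle.

The number of components with cycles is therefore non-decreasing in $j$, and so eventually constant. From then on each $K'$ is connected, of the same rank as $K$. For the values of $j$ in (4.4), some $\pi_1(K')$ is a proper subgroup of $\pi_1(K)$.

We obtain a chain $M_j\geq M_{j+1}\geq\cdots$ of non-trivial finitely generated groups of equal rank which is not eventually constant. Here $M_j$ is conjugate to a group carried by the bounded part for $P_{[-j,m]}$, and the chain consists of the stabilisers, in its first term, of the initial segments of a downward ray. By Lemma 4.1 the groups are not cyclic. They fix arbitrarily long upward paths, and so by (4.1) they fix an upward ray.

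\textit{Step 4: large seeds.} The upward ray fixed by $M_j$, starting at level $-j$, has arbitrarily long downward extensions with non-cyclic stabiliser. So its orbit lies on a cycle of the map that deletes the first edge, and we may regard $M_j$ as a subgroup of some $L_i$.

Suppose that $\phi$ is surjective, or that $M_j$ fixes a point of $Y_i$. Then $M_j$ fixes arbitrarily long downward paths from some vertex of its ray. In the second case this is because a free factor which is periodic up to conjugacy is conjugate into $\phi^l(L_0)$ for every $l$. By (4.1) these paths follow the downward ray of Step 3, and the chain is eventually constant. So the line is a track and $M_j$ has no fixed point.

The core of $M_j$ with respect to the basis of $V_0$ is a union of at most $3k$ arcs of the core of $P_{[-j,m]}$, and the label of each occurs in $\xi$. The group $M_j$ is generated by loops crossing at most $6k$ arcs. By Serre's lemma, one of these generators or a product of two of them is loxodromic. For $j\geq j_0$ it follows from (4.2) that one of the arcs is a seed of size at least $\epsilon\lambda^j/12k$. Since $j$ is arbitrary, this contradicts the choice of $\xi$. $\Box$

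We now fix the remaining constants. Choose $D>5C_0$ such that
\begin{equation}
\lambda(\mu-4C_0)-C_0\geq\mu+1\quad\text{for all }\mu\geq D .
\end{equation}
The \textit{upward weight} of a word or cyclic word is the maximum of $\sum(\mu_l-D)$ over all families, possibly empty, of non-overlapping upward seeds in it, where the $\mu_l$ are their sizes. Cutting a word at a point lowers the total weight by at most $D$. The \textit{downward weight} is defined similarly. Let $m_0$ be given by Proposition 4.3 for $\mu=D+4C_0$.

Call a reduced word in a vertex group $V_l$ \textit{short} if it has length at most $C_0$, or is an overlap, or labels a segment common to the minimal subtree of $J$ and to one of the following:
\begin{itemize}
\item a translate of that subtree by an element of $V_l\setminus J$;
\item a translate of the minimal subtree of $W$, if $l=0$;
\item the minimal subtree of a group $L_{j-j_0}$, for a track through this vertex in either direction, if that group does not contain $J$;
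\item the convex hull of a coset $hI_{[i,j]}$, where $i\leq l\leq j\leq i+m_0$, if $hI_{[i,j]}h^{-1}$ does not contain $J$.
\end{itemize}
We make this definition for $l=0,1$ and extend it by $\theta$. Other words are \textit{long}. By (4.1), the relevant components of the fibre products have at most one cycle, so the short words form a thin set. Its periods either branch at the vertex or are conjugate into $J$. If $f=\pm t^j$, then by Lemma 2.3 the listed segments have bounded length, and all the periods branch.

In an edge group $E$, call a word \textit{basic} if it is a single letter, or a subword of a cyclically reduced word which is conjugate in an adjacent vertex group to a power of a period of the short words. The basic words form a thin set. Let $\ell(g)$ be the least number of basic words into which the word or cyclic word $g$ can be cut. Then $\ell$ is subadditive, and additive up to an error of $1$ on reduced products. A subword of the word for $g$ in an adjacent vertex group corresponds, up to bounded error, to a subword of $g$, so we can speak of its $\ell$-length. By construction short words have bounded $\ell$-length. By (4.3) and Lemma 4.2(a), words of bounded $\ell$-length have bounded weight.

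Choose $C_1$ so large that, in any reduced path or cycle in $\Theta(E)$, replacing a subpath of $\ell$-length greater than $C_1$ by a product of at most six short paths with the same endpoints lowers $\ell$. Consider the non-trivial cyclically reduced closed paths in $\Theta(J)$, in $V_0$ or $V_1$, which consist of at most six short words and at most one word of $\ell$-length at most $C_1$. Join each to the base point by a shortest path, and let $\Omega$ be the resulting subset of $J$. It is thin. If $f=\pm t^j$ it is finite, since by Lemma 2.3 no conjugate of $J$ contains a branching element.

Assume from now on that $N\cap\Omega=\emptyset$, and that some non-trivial element of $W$ dies in $G_n(w)$. We must bound $n$. The letter $C$ will denote constants depending only on the choices made so far.

Form the graph of spaces whose underlying graph is a cycle of length two, with vertex groups $V_i/\ncl N$ and edge groups $E_i/\ncl N$ for $i=0,1$. We do not assume that the edge groups inject. The loop through the base points represents $t$. There is a map to this space from a disc with holes $S$, under which the outer boundary reads a non-trivial element of $W$ and each hole reads $t^{\pm n}$.

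Make the map transverse to the edge spaces. Their preimages are disjoint arcs and circles, which we call \textit{level curves}. Each is labelled by a reduced word, or cyclic word, in an edge group, and each hole carries $2n$ ends of arcs. Choose $S$, the map and the labels so as to minimise first the number $m$ of holes and then the sum of the $\ell$-lengths of the labels. A circle with trivial label can be discarded together with its interior, so we assume that there are none.

The level curves cut $S$ into \textit{regions}. The \textit{sides} of a region $\Delta$ are its \textit{bottom} and \textit{top} level curves, and possibly the outer boundary of $S$. We read their labels as reduced words in the vertex group. The rest of $\partial\Delta$ consists of \textit{hole segments}, each joining a bottom side to a top side. Their number $h(\Delta)$ is even. Put $\kappa(\Delta)=\frac12h(\Delta)-\chi(\Delta)$. Then
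\begin{equation}
\sum_\Delta\kappa(\Delta)=-\chi(S)=m-1 .
\end{equation}
A disc region with $h(\Delta)=2$ is a \textit{rectangle}.

Represent the map on $\Delta$ by a picture. This consists of \textit{cones}, which are compact connected subsurfaces mapping to a $K(J/N,1)$ with their boundaries in the core of $J$, and of disjoint arcs labelled by basis letters and ending on the cones or the sides. Closed arcs are ignored. Choose a picture with as few arcs as possible. Then the boundary paths of the cones are cyclically reduced. An arc joining cones meets different edges of the core at its two ends, since otherwise it could be absorbed into a cone. We delete disc cones without arcs, and absorb empty discs bounded by a cone.

An \textit{edge} is a maximal family of parallel arcs not separated by a hole segment, and a \textit{boundary edge} is one that meets $\partial\Delta$. An edge may fill an annulus. Edges between cones have short labels.

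\textbf{Lemma 4.4} \quad \textit{A disc cone with at most six edges has at least two long edges ending on level curves.}

\textit{Proof}. Edges joining a cone to the outer boundary are short. Suppose that a cone has a long edge ending on a level curve with edge group $E$. Its label is not an overlap, so the two paths in $\Theta(E)$ given by the level curve and by the boundary of the cone agree along this edge. We may therefore replace this part of the level curve's label by the rest of the boundary of the cone, without changing its value in $E/\ncl N$. If the other edges are short, minimality shows that the long edge has $\ell$-length at most $C_1$. So in a counterexample the boundary of the cone would give an element of $N\cap\Omega$. $\Box$

A \textit{ladder} is a band or an annulus in $\Delta$, lying between two segments of sides, and made up of a sequence of \textit{rungs}. A rung is either an edge joining the two segments, or a disc cone with one long edge to each. Consecutive disc cones may share one edge, and there are no other edges in the ladder.

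\textbf{Lemma 4.5} \quad \textit{Every region has $\kappa(\Delta)\geq0$. Its sides can be cut at no more than $C\kappa(\Delta)$ points so that each non-empty piece either bounds a ladder or is the end of a single edge from a cone. A rectangle with non-empty sides consists of one ladder.}

\textit{Proof}. Regard each edge as a single arc, except that an edge filling an annulus is regarded as an empty annulus. The \textit{faces} are the components of the complement of the cones and edges. Let a face $\Phi$ have $b$ corners on $\partial\Delta$ and contain $h$ hole segments. Give each of its corners at a cone the angle
\[
\omega=\begin{cases}\pi/3&\text{if $\Phi$ is a disc and $b=h=0$,}\\ \pi/2&\text{if $\Phi$ is a disc, $b=1$ and $h=0$,}\\ \pi&\text{otherwise.}\end{cases}
\]
Define the curvature of $\Phi$ to be $2\pi\chi(\Phi)-\pi(b+h)-\sum(\pi-\omega)$, and that of a cone $K$ to be $2\pi\chi(K)-\sum\omega$. There are twice as many corners as edges, so the total curvature is $-2\pi\kappa(\Delta)$.

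A disc face with $h=0$ has at least three corners, because labels are reduced and edges are maximal. So all faces have non-positive curvature. At a cone, a corner next to a boundary edge has angle at least $\pi/2$, and a corner between two boundary edges has angle $\pi$. Thus each boundary edge contributes at least $\pi$ to the angle sum. By Lemma 4.4 all cones have non-positive curvature. Hence $\kappa(\Delta)\geq0$.

A cone of curvature zero is either an annulus without corners or a disc with exactly two boundary edges, both long. In the latter case each of the two gaps between these edges consists of one corner of angle $\pi$, or of one edge between two corners of angle $\pi/2$.

These discs, and the edges joining $\partial\Delta$ to itself, therefore line up in ladders. A ladder can end only at a face containing a hole segment, at a corner on $\partial\Delta$ of a negatively curved face, or at a face of curvature zero containing a corner of a negatively curved cone. The number of corners of a negatively curved cone, and the number of corners on $\partial\Delta$ of a negatively curved face, are bounded by a constant times the absolute value of its curvature. If $\kappa(\Delta)\geq1$ then also $h(\Delta)\leq4\kappa(\Delta)$. Cutting at the ends of the maximal ladders, and of the boundary edges of negatively curved cones, proves the lemma. When $\kappa(\Delta)=0$ nothing is negatively curved and no cuts are needed. $\Box$

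For a level curve $\sigma$, let $c^+(\sigma)$ be the upward weight of its word in the vertex group above it. Let $c^-(\sigma)$ be the downward weight of its word in the vertex group below it.

\textbf{Proposition 4.6} \quad \textit{For every region $\Delta$,}
\[
\sum_{\sigma\ \mathrm{top}}c^+(\sigma)-\sum_{\sigma\ \mathrm{bottom}}c^+(\sigma)\geq-C\kappa(\Delta).
\]
\textit{If $\Delta$ is a rectangle and its bottom side has $c^+>0$, then the left side is at least $1$.}

\textit{Proof}. Cut the sides as in Lemma 4.5. This loses weight at most $C\kappa(\Delta)$. By Lemma 4.2(a), a piece has weight zero if it is the end of an edge from a cone. The same holds if it is joined by a ladder to the outer boundary, since such a ladder contains no cones.

Consider a ladder between two bottom pieces. Both pieces are paths in the same graph $\Theta(E)$. If the ladder is a single edge and the two paths are different, their label is an overlap and has weight zero. Otherwise, as in Lemma 4.4, the two paths extend to a map of the whole ladder to $\Theta(E)$, in which the boundaries of the cones represent conjugates of elements of $N$.

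In that case a homotopy of the map on $S$ replaces the level curves by their band sum across the two ends of the ladder. This splits off a circle whose label is trivial in $E/\ncl N$, which we discard. The effect is to replace the two pieces by two words of bounded $\ell$-length. By minimality the pieces have bounded $\ell$-length, and so bounded weight. If the ladder is an annulus, the same move removes both circles, so this case does not occur. Hence ladders between bottom pieces account for weight at most $C\kappa(\Delta)$.

Finally consider a ladder from a bottom piece to a top piece, and a seed of size $\mu\geq D$ in the bottom piece. Remove from its ends any incomplete edges to cones, losing size at most $2C_0$. The seed is now the bottom of a subladder. It is a path in the core of $L_{j-j_0}$, and its edges to cones are long. So the conjugates of $J$ given by these cones lie in $L_{j-j_0}$, and their boundaries are closed paths in this core. The top of the subladder is therefore a path in the same core, that is, a seed.

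All edges from these cones to the top and the bottom are long. By Lemma 4.2(c), the size of either seed is the sum of the distances in $Y_j$ between the fixed vertices belonging to consecutive cones, together with two end terms. The terms between consecutive cones are the same for the two seeds, and each end term differs by at most $C_0$. So the top seed has size at least $\mu-4C_0$.

Non-overlapping seeds give non-overlapping subladders. By Lemma 4.2(b) and (4.5), each of our seeds yields one of size at least $\mu+1$ in the next vertex group, and these do not overlap. Both assertions follow. $\Box$

\textbf{Proof of Theorem 1.4 in type I} \quad By (4.6) and Lemma 4.5 we have $m\geq1$. Every level curve occurs once as a top side and once as a bottom side. Summing the inequality of Proposition 4.6 over all regions shows that at most $Cm$ rectangles have $c^+>0$ on the bottom side. Symmetrically, at most $Cm$ have $c^->0$ on the top side.

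At most $4m$ hole segments lie in regions other than rectangles, and $mn$ hole segments lie in regions mapping to the vertex space of $V_0$. So at least $\frac12mn-2m(2m_0+1)$ rectangles over $V_0$ lie in the middle of a stack of $2m_0+1$ consecutive rectangles.

Number the rectangles of such a stack from $-m_0$ to $m_0$, regarding the labels of the $i$th as elements of $V_i$. Suppose that $i\geq0$ and that the top label of the $i$th rectangle lies in $I_{[i,m_0]}$. Its edges to cones are long, so the boundaries of these cones close up in $\Theta(I_{[i,m_0]})$. Hence the bottom label lies in this group too, and so in $I_{[i-1,m_0]}$. By induction and symmetry, both labels of the middle rectangle lie in $I_{[-m_0,m_0]}$.

Let $g$ be the bottom label. Its arc joins a hole labelled $t^n$ to a hole labelled $t^{-n}$, and a curve surrounding the arc and the two holes reads $t^ngt^{-n}g^{-1}$, up to inversion and conjugacy. If $g\in J$ this lies in $N$, and the two holes can be removed, contrary to minimality. So $g\notin J$.

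By the choice of $m_0$, the word for $g$ contains a seed of size greater than $D+4C_0$. If it is an upward seed, then $c^+>0$ on the bottom side. If it is a downward seed, it passes through the ladder as in the last proof, and $c^->0$ on the top side. Therefore
\[
\tfrac12mn-2m(2m_0+1)\leq2Cm ,
\]
which bounds $n$. $\Box$

\section{Proofs of Theorems 1.1 and 1.2}

We first show that the condition on $N_n$ holds when there are no periodic points. This is a matter of assembling known results on free-by-cyclic groups.

\textbf{Lemma 5.1} \quad \textit{Let $\theta$ be an automorphism, without periodic points, of a finitely generated free group $J$. If $\Omega\subseteq J\setminus\{1\}$ is thin, then $N_n\cap\Omega=\emptyset$ for all large $n$.}

\textit{Proof}. Assume that $J\neq1$ and put $\Pi=J\rtimes\gp t$. We first check that $t$ is Morse. Equivalently \cite[Proposition 3.24]{DMS}, no arc in an asymptotic cone meets the limit line of $\gp t$ in just its two endpoints. This property is unaffected by passing to powers or to subgroups of finite index. In a relatively hyperbolic group it holds for non-parabolic elements, and for elements that are Morse in a peripheral subgroup. As $\Pi$ is hyperbolic relative to mapping tori of polynomially growing automorphisms \cite{DL}, we may assume that $\theta$ is polynomially growing and unipotent. Then $\Pi$ is residually torsion-free nilpotent, so roots are unique.

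The top edge of an upper triangular representative \cite{BFH2} splits $\Pi$ over a cyclic group mapping onto $\Pi/J$. The vertex groups are mapping tori of the same kind with fewer edges, and we use induction. By uniqueness of roots, two edge groups are equal or meet trivially. If $t$ has an axis in the tree, the edge groups along it cannot all be equal, since that would give a periodic point. So some segment has trivial stabiliser, $t$ is a loxodromic WPD element, and it is Morse \cite{Si}.

Otherwise the edges fixed by powers of $t$ lie in a subtree fixed by $t$. This subtree is finite, because two of its edges in one $J$-orbit would give a periodic point. The interior of an arc as above cannot cross the spaces of these edges, so it lies on the side of a single fixed vertex $v$. Retract $\Pi$ onto $\Pi_v$ by sending each branch to its edge coset, preserving the image in $\Pi/J$. This map is coarsely Lipschitz. By induction the image of the arc contains a segment of the limit line. But each of the countably many subarcs outside the cone of $\Pi_v$ maps into a limit of edge cosets. Such a limit meets the line at most once, since $t$ is Morse in $\Pi_v$ and no power of $t$ fixes these edges. This contradiction shows that $t$ is Morse.

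Return to the original $\Pi$. By Kudlinska and Petyt \cite{KP}, it acts acylindrically on a hyperbolic Cayley graph, with generating set $X$ say, in which every Morse element is loxodromic. Let $\Omega\subseteq\gp{c_1}\cdots\gp{c_r}$ with $c_i\in J$. The maximal virtually cyclic subgroup containing $t$ is $\gp t$, and no non-trivial power of $t$ is conjugate into $J$. So $\gp t$, together with the maximal virtually cyclic subgroups for the commensurability classes of the loxodromic $c_i$, is hyperbolically embedded with respect to $X$ \cite[Theorem 3.16]{Hu}.

Add the latter subgroups to $X$ \cite[Remark 4.26]{DGO}. Then $\Omega$ is bounded, and after replacing $X$ by a ball we have $\Omega\cup\{1\}\subseteq X$, with $\gp t$ still hyperbolically embedded. For large $n$ the map $\Pi\to\Pi/\ncl{t^n}$ is injective on $X$ \cite[Theorem 7.15]{DGO}, and its kernel contains $N_n$. $\Box$

We also use the theorem of Golod and Shafarevich \cite{GS} in the following form. Suppose that a finitely presented group has $e$ more relators than generators, and that its first homology modulo a prime $p$ has dimension $b\geq1$. If $b+e\leq b^2/4$ then the group is infinite. In particular, if $p$ divides every coefficient of $f$, then $G_n(w)$ is infinite for $n\geq4$. So in both proofs we may assume that the coefficients are coprime. By \cite{EH} we may also assume that $A_0\cap A_1$ is exceptional. If $k=1$, this means that $x_0^a=x_1^b$ for some non-zero $a,b$, and then $a/b$ is a root of $f$.

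\textbf{Proof of Theorem 1.1} \quad The abelianisation of $G_n(w)$ has order $|\mathrm{Res}(f,t^n-1)|$, and is infinite if this resultant is zero. Suppose that a root of $f$ has a power in $\Q\setminus\{0,\pm1\}$, and let $f_1$ be the corresponding irreducible factor. The roots of $f_1$ all have the same modulus, which is neither $0$ nor $1$. So $|\mathrm{Res}(f_1,t^n-1)|\to\infty$, and hence $|G_n(w)|\to\infty$.

Suppose now that there is no such root. Then $k\geq2$, since otherwise $a=\pm b$ above and $x_0^a$ is a periodic point. If $J=A_0$ then $G_n(w)=J/N_n$, which is infinite for large $n$ by Lemma 5.1 applied to $\gp{x_0}\setminus\{1\}$. If $J\neq A_0$, then by Theorem 1.4 and Lemma 5.1 the group $G_n(w)$ contains a free group of rank two for all large $n$. $\Box$

\textbf{Proof of Theorem 1.2} \quad Since $G_n(w)$ maps onto $G_d(w)$ when $d$ divides $n$, it is enough to find one infinite group. Let $r$ be the difference between the highest and lowest degrees of the terms of $f$.

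If $r=0$ then $f=\pm t^j$. So $k\geq2$, and $J\neq A_0$ because $G_\infty(w)$ is perfect. Let $\Omega$ be the finite set of Theorem 1.4, and choose a characteristic subgroup of finite index in $J$ which avoids it. This subgroup contains $N_n$ whenever $n$ is a multiple of the order of $\theta$ on the quotient. For large such $n$ the group $G_n(w)$ is infinite.

If $r=1$, then either $f$ has the excluded form or $f=\pm t^j(1\pm t)$. In the latter case $G_2(w)$ has infinite abelianisation.

If $r\geq2$, choose an odd prime $p$ dividing neither extreme coefficient of $f$. Then $H_1(G_\infty(w);\mathbb F_p)$ has dimension $r$ and $H_2(G_\infty(w);\mathbb F_p)=0$. By Stallings' theorem \cite{St1}, $G_\infty(w)$ has the same quotients by the terms of the lower $p$-central series as a free group of rank $r$. Each of these is finite and admits the action of $\theta$, so is a quotient of some $G_d(w)$. For a sufficiently deep quotient, $G_d(w)$ has a subgroup of index $p^r$ with $b\geq p^r(r-1)+1\geq10$. This subgroup has a presentation with $e=p^r-1\leq b$, so it is infinite. $\Box$

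\section{Concluding remarks}

\subsection{}
Suppose that $f=\pm t^j$ and that $x_0$ occurs only once in $w$. Then $A_0\leq A_1$, and the criterion of \cite{EH} fails for every $m$. The argument following (2.2) shows that $J$ is a free factor of $A_{-m}$ for large $m$, and so of every $A_i$. As $G_\infty(w)=\bigcup A_i$ is perfect, $J=1$. Theorem 1.1 now shows that $G_n(w)$ is infinite for all large $n$. This applies to $w=x_0c$ for every non-trivial $c$ in the commutator subgroup of $\gp{x_1,\ldots,x_k}$, and so includes the words $x_0[x_1^a,x_2^b]$ of \cite{EHa}.

\subsection{}
Both hypotheses are needed in the second part of Theorem 1.1. The word $x_0^2x_1^{-3}$ has $J=1$, and its groups are cyclic of order $3^n-2^n$. For the other hypothesis, let $u=x_1^2x_0x_1^{-2}$ and $w=u\,\theta(u)$. Then $f=1+t$ and $u$ is a periodic point. When $n$ is odd the relations force $u^2=1$, hence $x_i^2=1$ and $u=x_0$. So $G_n(w)$ has order $2$ for every odd $n$. This example also shows that one cannot always take $d=1$ in Theorem 1.2, even for large $n$.

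\subsection{}
Three questions are left open. First, our bound on $n$ depends on the word, and we do not know whether it can be made to depend only on $k$, as in \cite{EH}. Second, when $f=t^j(p-qt)$ with $|p|\neq|q|$ we have not determined for which words all the groups $G_n(w)$ are finite. Third, we do not know whether a word other than $x_i^{\pm1}$ can define the trivial group for infinitely many $n$. By Theorems 1.1 and 1.2 such a word would have a periodic point, and the values of $n$ would avoid all multiples of some integer.

\begin{thebibliography}{99}
\bibitem{AGM} I Agol, D Groves and J F Manning, Residual finiteness, QCERF and fillings of hyperbolic groups, \textit{Geom.\ Topol.}\ \textbf{13} (2009) 1043--1073.
\bibitem{ADS} Y Antol\'in, W Dicks and Z \v{S}uni\'c, Left relatively convex subgroups, \textit{Topological methods in group theory}, LMS Lecture Notes 451 (CUP) (2018) 1--18.
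\bibitem{BS} G Baumslag and A Steinberg, Residual nilpotence and relations in free groups, \textit{Bull.\ Amer.\ Math.\ Soc.}\ \textbf{70} (1964) 283--284.
\bibitem{BFH1} M Bestvina, M Feighn and M Handel, Laminations, trees, and irreducible automorphisms of free groups, \textit{Geom.\ Funct.\ Anal.}\ \textbf{7} (1997) 215--244.
\bibitem{BFH2} M Bestvina, M Feighn and M Handel, The Tits alternative for $\mathrm{Out}(F_n)$ II: a Kolchin type theorem, \textit{Ann.\ of Math.}\ \textbf{161} (2005) 1--59.
\bibitem{C} D J Collins, Intersections of Magnus subgroups of one-relator groups, \textit{Groups: topological, combinatorial and arithmetic aspects}, LMS Lecture Notes 311 (CUP) (2004) 255--296.
\bibitem{DGO} F Dahmani, V Guirardel and D Osin, Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces, \textit{Mem.\ Amer.\ Math.\ Soc.}\ \textbf{245} (2017) no.\ 1156.
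\bibitem{DL} F Dahmani and R Li, Relative hyperbolicity for automorphisms of free products and free groups, \textit{J.~Topol.\ Anal.}\ \textbf{14} (2022) 55--92.
\bibitem{DMS} C Dru\c{t}u, S Mozes and M Sapir, Divergence in lattices in semisimple Lie groups and graphs of groups, \textit{Trans.\ Amer.\ Math.\ Soc.}\ \textbf{362} (2010) 2451--2505.
\bibitem{EHa} M Edjvet and P Hammond, On a class of cyclically presented groups, \textit{Internat.\ J.~Algebra Comput.}\ \textbf{14} (2004) 213--240.
\bibitem{EHT} M Edjvet, P Hammond and N Thomas, Cyclic presentations of the trivial group, \textit{Experiment.\ Math.}\ \textbf{10} (2001) 303--306.
\bibitem{EH} M Edjvet and J Howie, Intersections of Magnus subgroups and embedding theorems for cyclically presented groups, arXiv:math/0609147 (2006).
\bibitem{GS} E S Golod and I R Shafarevich, On the class field tower, \textit{Izv.\ Akad.\ Nauk SSSR Ser.\ Mat.}\ \textbf{28} (1964) 261--272.
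\bibitem{GM} D Groves and J F Manning, Hyperbolic groups acting improperly, \textit{Geom.\ Topol.}\ \textbf{27} (2023) 3387--3460.
\bibitem{HR} G Havas and E F Robertson, Irreducible cyclic presentations of the trivial group, \textit{Experiment.\ Math.}\ \textbf{12} (2003) 487--490.
\bibitem{Hi} G Higman, A finitely generated infinite simple group, \textit{J.~London Math.\ Soc.}\ \textbf{26} (1951) 61--64.
\bibitem{Ho} J Howie, Magnus intersections in one-relator products, \textit{Michigan Math.\ J.}\ \textbf{53} (2005) 597--623.
\bibitem{Hu} M Hull, Small cancellation in acylindrically hyperbolic groups, \textit{Groups Geom.\ Dyn.}\ \textbf{10} (2016) 1077--1119.
\bibitem{KP} M Kudlinska and H Petyt, Largest acylindrical actions of free-by-cyclic groups, arXiv:2512.05293 (2025).
\bibitem{L} M Linton, One-relator hierarchies, \textit{Duke Math.\ J.}\ \textbf{174} (2025); arXiv:2202.11324.
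\bibitem{LW} L Louder and H Wilton, Stackings and the $W$-cycles conjecture, \textit{Canad.\ Math.\ Bull.}\ \textbf{60} (2017) 604--612.
\bibitem{Mu} J P Mutanguha, The dynamics and geometry of free group endomorphisms, \textit{Adv.\ Math.}\ \textbf{384} (2021) 107714.
\bibitem{Ol} A Yu Ol'shanskii, On residualing homomorphisms and $G$-subgroups of hyperbolic groups, \textit{Internat.\ J.~Algebra Comput.}\ \textbf{3} (1993) 365--409.
\bibitem{OA} OpenAI, Baumslag--Solitar-free one-relator groups are hyperbolic, preprint (2026), github.com/openai/math.
\bibitem{P} A Pietrowski, The isomorphism problem for one-relator groups with non-trivial centre, \textit{Math.\ Z.}\ \textbf{136} (1974) 95--106.
\bibitem{R} A Rosenmann, On the intersection of subgroups in free groups: echelon subgroups are inert, \textit{Groups Complex.\ Cryptol.}\ \textbf{5} (2013) 211--221.
\bibitem{Si} A Sisto, Quasi-convexity of hyperbolically embedded subgroups, \textit{Math.\ Z.}\ \textbf{283} (2016) 649--658.
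\bibitem{St1} J R Stallings, Homology and central series of groups, \textit{J.~Algebra} \textbf{2} (1965) 170--181.
\bibitem{St2} J R Stallings, Topology of finite graphs, \textit{Invent.\ Math.}\ \textbf{71} (1983) 551--565.
\end{thebibliography}
\end{document}
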